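\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\eps}{\hat\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\swp}{WP}

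\begin{document}

\title[Coulomb gauge integral equations]
{Coulomb gauge integral equations for Maxwell scattering by arbitrary homogeneous materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a boundary integral equation with six scalar densities which is equivalent to the time-harmonic Maxwell transmission problem on every Lipschitz interface, for all complex frequencies and all non-zero ratios of permittivities and permeabilities. It contains no hypersingular operators, and it has no false eigenwavenumbers, no false resonances, no false essential spectrum and no low-frequency breakdown. For a regularized version, the inverse is bounded by the physical solution operator with a constant independent of the frequency. We also prove that the known uniqueness region for non-magnetic materials cannot be enlarged, even for smooth interfaces of genus zero.
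\end{abstract}

\keywords{Maxwell scattering, Boundary integral equation, Spurious resonances, Coulomb gauge, Plasmonic material, Lipschitz interface}
\subjclass[2020]{45E05, 78M15, 35Q61}

\maketitle

\section{Introduction}

This paper reduces the time-harmonic Maxwell transmission problem between two homogeneous isotropic media in $\R^3$ to boundary integral equations (BIEs) that fail only when the transmission problem itself fails. The interior and exterior wavenumbers $k_\pm$ may lie anywhere in the complex plane, and their ratio $\hat k$ and the ratios $\eps,\hat\mu$ of the permittivities and permeabilities need only be finite and non-zero. The interface is any compact Lipschitz boundary.

We start from the Dirac integral equation of Helsing and Ros\'en \cite[Thm.~2.3]{HR}, which uses eight scalar densities. They prove it invertible when the exterior is connected, $\im k_\pm\ge0$, $\hat k$ is not negative, $\eps$ and $\hat\mu$ avoid an interval $[-C,-1/C]$, and $\eps/\hat k$ lies in a conical set $\swp(k_-,k_+)$. For non-magnetic materials the last condition describes, up to parts of its boundary, a hexagon in the plane of $(\arg k_-,\arg k_+)$. On the evidence of their equation and that of \cite{HK}, they suggest that eight densities are needed to avoid false eigenwavenumbers for all complex materials.

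Helsing, Karlsson and Ros\'en \cite{HKR1} retuned the Dirac equation to cover all passive non-magnetic materials, and in \cite[Sec.~3]{HKR1} they record two open problems. No integral equation was known to be equivalent to the transmission problem for all complex $(k_-,k_+)$, and it was not known for which $(k_-,k_+)$ solutions are unique. In \cite{HKR2} they give rules for choosing Dirac parameters when $\im k_\pm\ge0$, treat eddy currents, and determine when the non-magnetic problem is Fredholm.

Fewer densities have been used under restrictions on the materials. Ganesh, Hawkins and Volkov \cite{GHV1,GHV2} have six-density systems that are stable at all frequencies, for smooth non-plasmonic scatterers. They note in \cite{GHV2} that nothing comparable is known in the whole plasmonic regime. Costabel and Le Lou\"er \cite{CL} obtain uniquely solvable single-source equations, using hypersingular operators. For the computation of resonances, Misawa, Niino and Nishimura \cite{MNN} move the false eigenvalues of the classical systems by using the incoming fundamental solution in the interior. Hiptmair, Moiola and Spence \cite{HMS} show that an invertible BIE for the Helmholtz transmission problem can have a superalgebraically large inverse at frequencies where the problem itself is stable. They remove such false near-eigenwavenumbers by passing to an overdetermined system.

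From \cite{HR} we take the view of a BIE as the transmission problem composed with an ansatz, and the use of a dual transmission problem to make the ansatz invertible. When surface charges are independent unknowns, there is a second source of false eigenwavenumbers, namely densities that violate the continuity equation. In the Dirac equation these generate two Helmholtz fields, which have resonances of their own. Our main observation is that when the Stratton--Chu formula is written in the Coulomb gauge, the violation is governed by the static Neumann--Poincar\'e operator at every frequency. A constant phase factor then eliminates it, and we are free to take the dual problem impedance matched. The results, stated in Section~\ref{sec:matrix}, are as follows.

\begin{itemize}
\item Theorem~\ref{thm:main} gives a six-density BIE, built from one Cauchy-type integral and constant diagonal matrices, which is equivalent to the transmission problem for all parameters. This solves the first problem from \cite{HKR1}, also for magnetic materials, and shows that eight densities are not needed. For $\im k_-<0$ we use the device of \cite{MNN}.

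\item Theorem~\ref{thm:reg} gives a square six-density BIE without false near-eigenwavenumbers. Its inverse is bounded by the physical solution operator, uniformly in the frequency. Regularization by operators with a complex wavenumber is a known technique, see for example \cite{BBLT}. What is new is the estimate.

\item On smooth interfaces, both equations become identity plus compact after an explicit static preconditioning (Proposition~\ref{prop:smooth}). There is also a direct version, whose unknown is the trace of the total field (Proposition~\ref{prop:direct}).

\item Theorem~\ref{thm:sharp} shows that for non-magnetic materials the condition $\hat k\in\swp(k_-,k_+)$ is necessary for uniqueness on all domains. This solves the domain-independent form of the second problem from \cite{HKR1}.

\item Some questions remain. We do not determine the domain-independent uniqueness region for magnetic materials. Our operator bounds are not uniform as $|\hat k|$ or $|\eps|$ tends to $0$ or $\infty$, so they do not replace \cite{HKR2} in the eddy current limit. We do not claim that six densities is the minimum, and we report no numerical tests.
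\end{itemize}

\section{Matrix integral equations}\label{sec:matrix}

This section states the results in vector and matrix notation. Throughout, $\Omega^+\subset\R^3$ is a bounded open set which near each point of its boundary $\Gamma$ is the region below a Lipschitz graph. We write $\Omega^-=\R^3\setminus\overline{\Omega^+}$, and $\nu$ is the unit normal pointing into $\Omega^-$. Neither set is assumed connected. The parameters are $k_-\in\C$ and $\hat k,\eps\in\C\setminus\{0\}$, and we set
\[
 k_+=\hat kk_-,\qquad \hat\mu=\hat k^2/\eps,\qquad z=\eps/\hat k .
\]

A \emph{Maxwell field} with wavenumber $k$ in $\Omega^\pm$ is a pair $F=(E,B)$, square integrable on bounded sets, with
\[
 \curl E=ikB,\qquad \curl B=-ikE,\qquad \divv E=\divv B=0 .
\]
Its trace $\gamma^\pm F$, split into normal and tangential parts, is an element $f=[e_\nu\;e_T\;b_\nu\;b_T]^{\rm T}$ of
\[
 \mH=\big(H^{-1/2}(\Gamma)\oplus H^{-1/2}(\curl,\Gamma)\big)^2 ,
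\]
and so consists of six scalar functions. It lies in the null space $\mH_k$ of the operator
\[
 d_kf=(d_k^1f,d_k^2f)=(\curl_\Gamma e_T-ikb_\nu,\ \curl_\Gamma b_T+ike_\nu).
\]

Let $\mS_k$ and $\mR_k$ be the layer potentials on $\Gamma$ with kernels
\[
 \Phi_k(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad
 \Psi_k(x)=\frac{\Phi_0(x)-\Phi_k(x)}{ik}=-\frac1{4\pi}\int_0^1e^{ikt|x|}\,dt .
\]
For $f\in\mH$ we define the \emph{Coulomb gauge Cauchy integral} $\mC_kf=(E,B)$ by
\begin{equation}\label{eq:cauchy}
\begin{split}
 E&=\nabla\mS_0e_\nu-\curl\mS_k(\nu\times e_T)-ik\mS_k(\nu\times b_T)+\nabla\mR_k\curl_\Gamma b_T,\\
 B&=\nabla\mS_0b_\nu-\curl\mS_k(\nu\times b_T)+ik\mS_k(\nu\times e_T)-\nabla\mR_k\curl_\Gamma e_T,
\end{split}
\end{equation}
and we put
\[
 C_k^\pm=\pm\gamma^\pm\mC_k,\qquad C_k=C_k^+-C_k^- .
\]
Since $\nabla\mR_k\curl_\Gamma b_T=-\nabla\divv\mR_k(\nu\times b_T)$ and $\nabla^2\Psi_k(x)=O(|x|^{-1})$ near $0$, all kernels are Cauchy singular or weakly singular, and no density is differentiated.

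For $f\in\mH_k$, formula \eqref{eq:cauchy} is the Stratton--Chu integral, see Section~\ref{sec:cauchy}. A Maxwell field in $\Omega^-$ is called \emph{outgoing} if it equals $\mC_kf$ for some $f\in\mH_k$. For $k\ne0$ and $\im k\ge0$ this is the Silver--M\"uller condition, and for $\im k<0$ it is the condition that defines resonances. We write $\mH_k^+$ for the space of traces of Maxwell fields in $\Omega^+$, and $\mH_k^-$ for the space of traces of outgoing fields in $\Omega^-$.

Given $f^0\in\mH_{k_-}$, the \emph{transmission problem} asks for fields $F^\pm$ with traces $f^\pm\in\mH^\pm_{k_\pm}$ such that
\begin{equation}\label{eq:mtp}
 f^+=M(f^-+f^0),\qquad M=\diag\begin{bmatrix}1/\eps&1&1/\hat k&1/z\end{bmatrix}.
\end{equation}
For $k_-\ne0$ the normal conditions follow from the tangential ones, and this is the problem of \cite{HR}. It is well posed when the operator
\[
 T:\mH^+_{k_+}\oplus\mH^-_{k_-}\to\mH_{k_+},\qquad T(f^+,f^-)=f^+-Mf^-,
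\]
is invertible.

\begin{defn}\label{defn:sets}
(a) Let $\Lambda^\pm=\frac12I\pm K^*$ be $\pm$ the normal derivative of $\mS_0$ from $\Omega^\pm$, so that $K^*$ is the Neumann--Poincar\'e operator on $H^{-1/2}(\Gamma)$. Let $\Sigma_0(\Gamma)$ be the set of $\lambda\ne0$ for which $\lambda\Lambda^++\Lambda^-$ is not invertible, and $\Sigma(\Gamma)$ the subset for which it is not Fredholm.

(b) For $k_\pm\ne0$ with $\im k_\pm\ge0$, let $\phi_\pm=|\arg(k_\pm/i)|$. Following \cite[Def.~2.1]{HR}, $\swp(k_-,k_+)$ is the set of $\zeta\ne0$ such that
\[
\begin{cases}
 |\arg\zeta|\le\pi-\phi_+-\phi_-\text{ and }|\arg\zeta|<\pi,&\text{if }\phi_+<\pi/2,\\
 \min(|\arg\zeta|,|\arg(-\zeta)|)\le\pi/2-\phi_-\text{ and }\re\zeta\ne0,&\text{if }\phi_+=\pi/2.
\end{cases}
\]

(c) Two bounded Hilbert space operators are \emph{equivalent}, written $A\sim T$, if $A\oplus I=U(T\oplus I)V$ for some isomorphisms $U,V$ and identity operators on suitable spaces.
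\end{defn}

Equivalent operators have null spaces and cokernels of the same dimensions, and they are simultaneously Fredholm or invertible. Both sets in (a) lie in $(-\infty,0)$, and $\Sigma(\Gamma)=\{-1\}$ for smooth $\Gamma$. We quote one result from \cite[Prop.~8.2]{HR}:
\begin{equation}\label{eq:HRuniq}
 \text{$T$ is injective if $\Omega^\pm$ are connected, $k_\pm\ne0$, $\im k_\pm\ge0$ and $z\in\swp(k_-,k_+)$.}
\end{equation}

Changing the signs of both $\hat k$ and $B^+$ does not change the problem \eqref{eq:mtp}. We may therefore choose the sign of $\hat k$, and $\sigma\in\{1,-1\}$, so that
\begin{equation}\label{eq:norm}
 \im k_+\ge0,\qquad \im(\sigma k_-)\ge0,\qquad \sigma\hat k\notin(-\infty,0].
\end{equation}
Indeed, for $k_-\ne0$ it suffices to place $\arg k_+$ and $\arg(\sigma k_-)$ in $[0,\pi)$, and the case $k_-=0$ is clear. So \eqref{eq:norm} is a normalization and excludes no problem. Next choose $a$ with
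\[
 |a|=1,\qquad \re a\ge0,\qquad a^2\sigma z>0,
\]
and note that $a':=a\sigma z=|z|\bar a$ also has $\re a'\ge0$. Define
\begin{gather*}
 N_n=\diag\begin{bmatrix}1/n&1&1/n&1\end{bmatrix},\qquad
 Q=\diag\begin{bmatrix}1&1&\sigma&\sigma\end{bmatrix},\\
 M'=aN_{\sigma\hat k}Q,\qquad P=(M+M')^{-1}.
\end{gather*}
The diagonal entries of $M+M'$ are non-zero multiples of $1+a$ or $1+a'$, so $P$ always exists.

\begin{thm}\label{thm:main}
Let $\Gamma,k_-,\hat k,\eps$ be arbitrary, normalized by \eqref{eq:norm}. Consider the integral equation
\begin{equation}\label{eq:bie}
 (I+PC_{k_+}M'-PMC_{k_-})h=2PMf^0
\end{equation}
for $h\in\mH$. Its operator is $2PA$, where $A=C^+_{k_+}M'+MC^-_{k_-}$.
\begin{itemize}
\item[(a)] We have $A\sim T$. For each $f^0\in\mH_{k_-}$, the formulas
\[
 F^+=\mC_{k_+}M'h,\qquad F^-=\mC_{k_-}h
\]
give a bijection from the solutions of \eqref{eq:bie} onto the solutions of \eqref{eq:mtp}.
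\item[(b)] The operators $A$ and $T$ are Fredholm if and only if $\eps,\hat\mu\notin\Sigma(\Gamma)$, and then their index is zero. In particular they are invertible if, in addition, the hypotheses of \eqref{eq:HRuniq} hold.
\item[(c)] For fixed $\hat k,\eps,\sigma,a$, the operator $A$ is an entire function of $k_-$. At $k_-=0$ it is invertible if and only if $\eps,\hat\mu\notin\Sigma_0(\Gamma)$. In that case $A^{-1}$ is bounded near $k_-=0$, whatever the topology of $\Gamma$.
\end{itemize}
\end{thm}

\begin{proof}
Proposition~\ref{prop:cauchy} shows that $C_k^\pm=\frac12(I\pm C_k)$, which gives the form of the operator, and that $A$ is entire. Part (a) is proved in Section~\ref{sec:six}. The remaining claims follow from (a), Proposition~\ref{prop:fredholm} and \eqref{eq:HRuniq}.
\end{proof}

For example, for a lossless dielectric take $\hat k<0$ and $\sigma=-1$. Then \eqref{eq:norm} holds for all $\im k_-\le0$, so one entire operator function fails to be invertible in the lower half-plane exactly at the resonances.

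We next state the quantitative result. Let $k_-\ne0$, and put
\[
 \kappa=|k_-|,\qquad u=k_-/(i\kappa),\qquad N^+=aN_{\hat ku},\qquad N^-=QN_{\sigma u}.
\]
Write $\mD(E,B)=(-\curl B,\curl E)$ and $\kappa_1=\max(1,\kappa)$. We use the frequency weighted norms
\begin{align*}
 |f|_*&=\inf\big(\|W\|_{L_2(\R^3)}+\kappa_1^{-1}\|\mD W\|_{L_2(\R^3)}\big),\\
 \|f\|_k&=|f|_*+\kappa_1^{-1}\big(\|(e_\nu,b_\nu)\|_{H^{-1/2}}+\|d_kf\|_{H^{-1/2}}\big),
\end{align*}
where the infimum is over pairs of vector fields $W$ with tangential traces $(e_T,b_T)$. The spaces $\mH_k$ and $\mH_k^\pm$ carry the norm $\|\cdot\|_k$.

\begin{thm}\label{thm:reg}
Let $\Gamma,\hat k,\eps$ and $k_-\ne0$ be arbitrary, normalized by \eqref{eq:norm}. Consider the equation
\begin{equation}\label{eq:reg}
 \tilde Ah=Mf^0,\qquad \tilde A=C^+_{k_+}N^+C^+_{i\kappa}+MC^-_{k_-}N^-C^-_{i\kappa},
\end{equation}
for $h\in\mH$.
\begin{itemize}
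\item[(a)] We have $\tilde A\sim T$. For each $f^0\in\mH_{k_-}$, the formulas $F^\pm=\mC_{k_\pm}N^\pm C^\pm_{i\kappa}h$ give a bijection from the solutions of \eqref{eq:reg} onto the solutions of \eqref{eq:mtp}.
\item[(b)] For every such solution, with $\Omega^-_\kappa=\{x\in\Omega^-:\dist(x,\Gamma)<1/\kappa\}$,
\[
 \|\mC_{i\kappa}h\|_{L_2(\R^3)}\le(2+|\hat k|)\|F^+\|_{L_2(\Omega^+)}+4\|F^-\|_{L_2(\Omega^-_\kappa)} .
\]
\item[(c)] If $T$ is invertible, then
\[
 \|h\|_{i\kappa}\le C\,\|T^{-1}\|\,\|\tilde Ah\|_{k_+}\qquad\text{for all }h\in\mH,
\]
where $C$ depends only on $\Gamma$, $|\hat k|$ and $|\eps|$.
\end{itemize}
\end{thm}

\begin{proof}
See Section~\ref{sec:reg}.
\end{proof}

Part (b) bounds the energy of the density by that of the physical fields, with constants independent of the interface and the frequency. Part (c) also covers the non-physical right-hand sides that discretization errors produce. Our last theorem is the converse of \eqref{eq:HRuniq} for non-magnetic materials, where $z=\hat k$.

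\begin{thm}\label{thm:sharp}
Let $\hat\mu=1$, $k_\pm\ne0$ and $\im k_\pm\ge0$. If $\hat k\notin\swp(k_-,k_+)$, then there is a domain $\Omega^+$, with smooth boundary diffeomorphic to a sphere, for which \eqref{eq:mtp} has a non-zero solution with $f^0=0$. Hence solutions are unique for all Lipschitz domains with connected exterior if and only if $\hat k\in\swp(k_-,k_+)$.
\end{thm}

\begin{proof}
The domain is constructed in Section~\ref{sec:sharp}. The last statement then follows from \eqref{eq:HRuniq}.
\end{proof}

\section{The energy trace space}\label{sec:trace}

This section collects the standard facts that we use. See \cite{BCS} for tangential traces and \cite{McL} for scalar layer potentials.

The space $H^{-1/2}(\curl,\Gamma)$ consists of the tangential traces of vector fields $E$ with $E,\curl E\in L_2(\R^3)$, and carries the quotient norm. Suppose that $E$, $\curl E$ and $\divv E$ are square integrable near $\Gamma$ in $\Omega^\pm$. Then these norms bound the traces $e_\nu$ and $e_T$, and $\curl_\Gamma e_T=\nu\cdot\curl E$. If $\chi^\pm$ is the indicator function of $\Omega^\pm$ and $\delta$ is surface measure on $\Gamma$, then
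\begin{equation}\label{eq:jump}
 \curl(\chi^\pm E)=\chi^\pm\curl E\mp(\nu\times e_T)\delta,\qquad
 \divv(\chi^\pm E)=\chi^\pm\divv E\mp e_\nu\delta .
\end{equation}
The distributions $e_\nu\delta$ and $(\nu\times e_T)\delta$ belong to $H^{-1}(\R^3)$, and
\begin{equation}\label{eq:surfdiv}
 \divv\big((\nu\times e_T)\delta\big)=-(\curl_\Gamma e_T)\delta .
\end{equation}

The range of $\curl_\Gamma$ consists of the functions in $H^{-1/2}(\Gamma)$ with mean zero on each component of $\Gamma$. Indeed, such a function is the normal trace of a harmonic gradient in $\Omega^+$. This field has no flux through any component of $\Gamma$, so it has a vector potential \cite{ABDG}. In particular the range $\mathcal Y$ of $d_0$ is closed and has finite codimension in $H^{-1/2}(\Gamma)^2$.

We give $H^{-1/2}(\Gamma)$ the equivalent inner product $(\psi,\phi)=\int_{\R^3}\nabla\mS_0\psi\cdot\overline{\nabla\mS_0\phi}$. By Green's formula, $(\Lambda^\pm\psi,\phi)$ is the same integral over $\Omega^\pm$. Thus
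\begin{equation}\label{eq:Lambda}
 \Lambda^\pm\text{ are self-adjoint},\qquad \Lambda^\pm\ge0,\qquad \Lambda^++\Lambda^-=I .
\end{equation}
It follows that $\lambda\Lambda^++\Lambda^-$ is normal, and invertible when $\lambda\notin(-\infty,0]$.

Direct computation from the definition of $d_k$ gives
\begin{equation}\label{eq:intertwine}
 d_{k_+}M=\diag[1\;\;1/z]\,d_{k_-},\qquad d_{nk}N_n=d_k,\qquad d_{\sigma k}Q=\diag[1\;\;\sigma]\,d_k .
\end{equation}
On fields, $Q$ acts as $(E,B)\mapsto(E,\sigma B)$, so $Q\mH_k^+=\mH^+_{\sigma k}$.

A block triangular operator with one invertible diagonal block is equivalent to its other diagonal block. We also use this fact in the following form.

\begin{lem}\label{lem:tri}
Let $A:X\to X'$ be a bounded Hilbert space operator, and let $X_0\subset X$ and $X_0'\subset X'$ be closed subspaces with $A^{-1}(X_0')=X_0$ and $AX+X_0'=X'$. Then $A$ is equivalent to its restriction $X_0\to X_0'$.
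\end{lem}

\begin{proof}
The operator is triangular for the splittings $X_0\oplus X_0^\perp$ and $X_0'\oplus(X_0')^\perp$. The hypotheses say that the block between the orthogonal complements is bijective.
\end{proof}

\section{The Coulomb gauge Cauchy integral}\label{sec:cauchy}

We prove here the mapping properties of \eqref{eq:cauchy}. The key point is that the operators $\Lambda^\pm$ in the next result do not depend on $k$.

\begin{prop}\label{prop:cauchy}
The operators $C_k^\pm$ are bounded on $\mH$ and entire in $k\in\C$, and
\begin{equation}\label{eq:key}
 C_k^++C_k^-=I,\qquad d_kC_k^\pm=\Lambda^\pm d_k .
\end{equation}
On $\mH_k$ they are complementary projections with ranges $\mH_k^\pm$. The field with trace $f\in\mH_k^\pm$ is $\pm\mC_kf$.
\end{prop}

\begin{proof}
(i) Convolution with $\Phi_k$ or $\Psi_k$ maps compactly supported $H^{-1}$ distributions into $H^1_{\rm loc}$, holomorphically in $k$. So $(E,B)=\mC_kf$ is in $L_{2,\rm loc}(\R^3)$ and is entire in $k$. By \eqref{eq:surfdiv} and the equation for $\Phi_k$,
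\[
 \curl\curl\mS_k(\nu\times e_T)=-\nabla\mS_k\curl_\Gamma e_T+k^2\mS_k(\nu\times e_T)+(\nu\times e_T)\delta .
\]
Using also $\Phi_k+ik\Psi_k=\Phi_0$ and $\Delta\Psi_k=-ik\Phi_k$, we obtain in $\R^3$
\begin{align*}
 \curl E-ikB&=\nabla\mS_0d_k^1f-(\nu\times e_T)\delta,&\divv E&=-e_\nu\delta,\\
 \curl B+ikE&=\nabla\mS_0d_k^2f-(\nu\times b_T)\delta,&\divv B&=-b_\nu\delta .
\end{align*}
The second line follows from the first by the symmetry $(e,b)\mapsto(b,-e)$. Hence the traces $\gamma^\pm\mC_kf\in\mH$ exist and are entire in $k$. Comparison with \eqref{eq:jump} shows that their difference is $f$. The normal traces of the two curl equations give the second identity in \eqref{eq:key}. We also see that $\mC_kf$ is a Maxwell field off $\Gamma$ when $f\in\mH_k$.

(ii) Let $(E,B)$ be compactly supported distributions in $\R^3$, and write
\[
 (j_1,j_2,r_1,r_2)=(\curl E-ikB,\ \curl B+ikE,\ \divv E,\ \divv B).
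\]
Since $-\Delta=\curl\curl-\nabla\divv$, we have for every $k\in\C$
\begin{equation}\label{eq:rep}
 E=\Phi_k*(\curl j_1+ikj_2-\nabla r_1),\qquad B=\Phi_k*(\curl j_2-ikj_1-\nabla r_2).
\end{equation}
Apply this to $\chi^+F$, where $F$ is a Maxwell field in $\Omega^+$ with trace $f$. By \eqref{eq:jump} we get the Stratton--Chu formula, that is \eqref{eq:cauchy} with $\mS_0$ replaced by $\mS_k$ and without the $\mR_k$ terms. It differs from \eqref{eq:cauchy} by $(\nabla\mR_kd_k^2f,-\nabla\mR_kd_k^1f)$, which vanishes on $\mH_k$. Thus $\mC_kf=\chi^+F$, and $C_k^+$ is a projection of $\mH_k$ onto $\mH_k^+$. By definition the complementary projection $C_k^-$ has range $\mH_k^-$. Finally, for $h\in\mH_k$ the field $\mC_kC_k^+h$ vanishes in $\Omega^-$. There we therefore have $\mC_kh=\mC_kC_k^-h=-\mC_k\gamma^-\mC_kh$.
\end{proof}

Define the flux $[f]=\re\int_\Gamma\nu\cdot(e_T\times\bar b_T)$, which depends only on the tangential parts of $f$. Green's formula reads
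\begin{equation}\label{eq:green}
 \pm[\gamma^\pm W]=\re\int_{\Omega^\pm}\mD W\cdot\overline W,\qquad W,\mD W\in L_2(\Omega^\pm).
\end{equation}

\begin{prop}\label{prop:flux}
Let $k\ne0$, $\im k\ge0$ and $f\in\mH_k^\pm$. Then $\pm[f]\le0$. If $[f]=0$ and $\im k>0$, then $f=0$. If $[f]=0$, $k$ is real and $f\in\mH_k^-$, then the field vanishes in the unbounded component of $\Omega^-$.
\end{prop}

\begin{proof}
The field satisfies $\mD F=ikF$. In $\Omega^+$, and in $\Omega^-$ when $\im k>0$, formula \eqref{eq:green} gives $\pm[f]=-\im k\,\|F\|^2_{L_2(\Omega^\pm)}$. For real $k$ and $f\in\mH_k^-$, the flux $[f]$ equals the flux through large spheres. This is the squared $L_2$ norm of the far field pattern of $E$, and Rellich's lemma \cite{CK} gives the last claim.
\end{proof}

\section{Maxwell existence and uniqueness}\label{sec:exist}

This section determines when $T$ is Fredholm, and solves the dual problem used in our ansatzes. For $\hat\mu=1$, $k_\pm\ne0$ and $\im k_\pm\ge0$, the criterion below is \cite[Thm.~9.1]{HKR2}. Our proof uses the volume integral operator, whose connection with the Neumann--Poincar\'e operator goes back to \cite{FP,CDS}. The criterion shows that the condition on $\hat\mu$ in \cite[Prop.~8.3]{HR} is also needed in the first assertion of \cite[Thm.~2.3]{HR}.

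\begin{prop}\label{prop:fredholm}
For all $k_-\in\C$, the operator $T$ is Fredholm if and only if $\eps,\hat\mu\notin\Sigma(\Gamma)$, and then its index is zero. For $k_-=0$ it is invertible if and only if $\eps,\hat\mu\notin\Sigma_0(\Gamma)$.
\end{prop}

\begin{proof}
(i) Write $k=k_-$. The operator $M^{-1}T$ is triangular for the splitting $\mH_k=\mH_k^+\oplus\mH_k^-$, with $-I$ as one diagonal block. Hence $T$ is equivalent to
\[
 T_0=C_k^+M^{-1}:\mH^+_{k_+}\to\mH_k^+ .
\]

(ii) For $U=(E,H)\in L_2(\Omega^+)^6$, extended by zero, put $p=(\eps-1)E$ and $q=(\hat\mu-1)H$. Define a bounded operator $V$ on $L_2(\Omega^+)^6$ by
\begin{equation}\label{eq:V}
 VU=U-\begin{bmatrix}(\nabla\divv+k^2)\Phi_k*p+ik\curl\Phi_k*q\\(\nabla\divv+k^2)\Phi_k*q-ik\curl\Phi_k*p\end{bmatrix}.
\end{equation}
As distributions in $\Omega^+$, let
\[
 \mL_+U=(\curl E-ik\hat\mu H,\ \curl H+ik\eps E,\ \eps\divv E,\ \hat\mu\divv H),
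\]
and let $\mL_-$ be the same operator with $\eps$ and $\hat\mu$ replaced by $1$. Differentiating \eqref{eq:V} gives
\[
 \mL_-VU=\mL_-U-(ikq,-ikp,-\divv p,-\divv q)=\mL_+U .
\]
In the variables $(E,H/z)$, and up to constant factors in the four equations, $\mL_+$ is the Maxwell operator with wavenumber $k_+$. In the same way $\mL_-$ is obtained from it by inserting the material ratios $1/\eps$ and $1/\hat\mu$. So the same construction gives a bounded operator $V'$ with $\mL_+V'=\mL_-$. It follows that $V^{-1}(\ker\mL_-)=\ker\mL_+$ and that $I-VV'$ maps into $\ker\mL_-$. By Lemma~\ref{lem:tri}, $V$ is equivalent to its restriction $\ker\mL_+\to\ker\mL_-$.

The elements of $\ker\mL_+$ are $U=(E,zB)$, where $(E,B)$ is a Maxwell field with wavenumber $k_+$ and trace $f^+$, say. Apply \eqref{eq:rep} to the zero extension of $U$. The volume sources are $(ikq,-ikp,-\divv p,-\divv q)$, and by \eqref{eq:jump} the surface sources are those of the trace $M^{-1}f^+\in\mH_k$. Hence $VU=\mC_kM^{-1}f^+$ in $\Omega^+$. On the level of traces the restriction of $V$ is therefore $T_0$, and $T\sim V$.

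(iii) Let $V_0$ be the operator $V$ at $k=0$. Then $V-V_0$ has a weakly singular kernel and is compact. Moreover
\[
 V_0=\big(I+(\eps-1)\Pi\big)\oplus\big(I+(\hat\mu-1)\Pi\big),\qquad \Pi=-\nabla\divv\Phi_0*{}.
\]
The space $L_2(\Omega^+)^3$ is the orthogonal sum of $\nabla H_0^1(\Omega^+)$, the divergence free fields with zero normal trace, and the gradients of harmonic $H^1$ functions. By \eqref{eq:jump}, $\Pi=I$ on the first summand, $\Pi=0$ on the second, and $\Pi\nabla v=\nabla\mS_0\partial_\nu v$ on the third.

The normal trace maps the third summand isomorphically onto a closed subspace $Z$ of $H^{-1/2}(\Gamma)$ which contains the range of $\Lambda^+$, and it turns $\Pi$ into $\Lambda^+|_Z$. The operator $\lambda\Lambda^++\Lambda^-=I+(\lambda-1)\Lambda^+$ acts as the identity modulo $Z$. Hence
\[
 I+(\lambda-1)\Pi\sim\lambda\Lambda^++\Lambda^-,\qquad\lambda\ne0 .
\]
Since a normal Fredholm operator has index zero, all claims follow.
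\end{proof}

\begin{prop}\label{prop:matched}
Let $n\notin(-\infty,0]$, $\im k\ge0$ and $\im(nk)\ge0$. Then
\[
 \mH_{nk}=\mH^+_{nk}\oplus N_n\mH_k^-,\qquad\text{and equivalently}\qquad \mH_k=N_{1/n}\mH^+_{nk}\oplus\mH_k^- .
\]
\end{prop}

\begin{proof}
The claim is that $T$ is invertible for $k_-=k$ and $\hat k=\eps=\hat\mu=n$. For $k=0$ this is Proposition~\ref{prop:fredholm}. For $k\ne0$ that proposition reduces it to injectivity.

Let $f^+=N_nf^-$. The tangential parts agree, so $[f^+]=[f^-]$, and both vanish by Proposition~\ref{prop:flux}. If $k$ or $nk$ is non-real, then $f^+=f^-=0$. Otherwise the field vanishes in the unbounded component of $\R^3\setminus\Gamma$. If it vanishes in one component, then the field in an adjacent component has zero trace on an open part of $\Gamma$. Its zero extension across this part is a Maxwell field, hence real analytic, hence zero. After finitely many steps all components are reached.
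\end{proof}

\section{The six-density integral}\label{sec:six}

In this section we prove Theorem~\ref{thm:main}(a). The first step disposes of the densities outside $\mH_k$.

\begin{lem}\label{lem:defect}
Let $k\in\C$ and $n\ne0$. Let $L$ be an invertible diagonal operator on $H^{-1/2}(\Gamma)^2$ whose entries are polynomials in $\Lambda^+$. For each $g\in\mH$ there is $h_1\in\mH$ with
\begin{equation}\label{eq:lift}
 Ld_kh_1=d_{nk}g,\qquad \|h_1\|_\mH\le C(\Gamma)(1+|n|)\|L^{-1}\|\,\|g\|_\mH .
\end{equation}
Any bounded operator $A$ on $\mH$ with $d_{nk}A=Ld_k$ is equivalent to its restriction $\mH_k\to\mH_{nk}$.
\end{lem}

\begin{proof}
By \eqref{eq:key} with $k=0$, the operator $L$ maps $\mathcal Y$ into itself. Since $L$ is invertible and $\mathcal Y$ has finite codimension, $L\mathcal Y=\mathcal Y$. Write $d_k=d_0+k\iota$, where $\iota f=(-ib_\nu,ie_\nu)$. Choose the tangential parts of $h_1$ so that $d_0h_1=L^{-1}d_0g$, with bounds from the open mapping theorem. Choose the normal parts so that $\iota h_1=nL^{-1}\iota g$. This gives \eqref{eq:lift}.

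For $A$ as stated, $A^{-1}(\mH_{nk})=\mH_k$ and $g-Ah_1\in\mH_{nk}$. So Lemma~\ref{lem:tri} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(a)}]
(i) By \eqref{eq:key} and \eqref{eq:intertwine},
\begin{equation}\label{eq:L}
 d_{k_+}A=Ld_{k_-},\qquad L=\diag\begin{bmatrix}a\Lambda^++\Lambda^-&z^{-1}(a'\Lambda^++\Lambda^-)\end{bmatrix}.
\end{equation}
Since $a,a'\notin(-\infty,0]$, the operator $L$ is invertible. By Lemma~\ref{lem:defect}, $A$ is equivalent to its restriction $\mH_{k_-}\to\mH_{k_+}$. Moreover every solution of $Ah=Mf^0$ with $f^0\in\mH_{k_-}$ lies in $\mH_{k_-}$.

(ii) On $\mH_{k_-}$, the operator $A$ is $T$ composed with the ansatz
\begin{equation}\label{eq:ansatz}
 \mH_{k_-}\to\mH^+_{k_+}\oplus\mH^-_{k_-},\qquad h\mapsto(C^+_{k_+}M'h,\,-C^-_{k_-}h).
\end{equation}
The two components are the traces of the fields $F^\pm$ in the theorem, so it remains to show that \eqref{eq:ansatz} is invertible. It is triangular for the splitting $\mH^+_{k_-}\oplus\mH^-_{k_-}$, with diagonal blocks $C^+_{k_+}M'|_{\mH^+_{k_-}}$ and $-I$. We have $M'\mH^+_{k_-}=N_{\sigma\hat k}\mH^+_{\sigma k_-}$. By \eqref{eq:norm}, Proposition~\ref{prop:matched} applies with $k=k_+$ and $n=1/(\sigma\hat k)$, and gives
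\begin{equation}\label{eq:split}
 \mH_{k_+}=M'\mH^+_{k_-}\oplus\mH^-_{k_+}.
\end{equation}
The second summand is the null space of the projection $C^+_{k_+}$. Hence $C^+_{k_+}$ maps the first summand bijectively onto $\mH^+_{k_+}$, as required.
\end{proof}

The same splitting gives a direct formulation.

\begin{prop}\label{prop:direct}
Assume \eqref{eq:norm}, and let $A'=M'C^+_{k_-}+C^-_{k_+}M$. Then $A'\sim T$. If $f^0\in\mH^+_{k_-}$, as it is for sources in $\Omega^-$, then the solutions of $A'f=M'f^0$ are exactly the total traces $f=f^-+f^0$ of the solutions of \eqref{eq:mtp}.
\end{prop}

\begin{proof}
The identity \eqref{eq:L} holds for $A'$ as well, so we may restrict to $\mH_{k_-}$. There, by \eqref{eq:split}, $A'$ is an isomorphism composed with $f\mapsto(C^+_{k_-}f,C^-_{k_+}Mf)$. This map is triangular, with diagonal blocks $I$ and $C^-_{k_+}M:\mH^-_{k_-}\to\mH^-_{k_+}$. The latter is equivalent to $T$, as in step (i) of Proposition~\ref{prop:fredholm}. Also by \eqref{eq:split}, the equation says that $C^+_{k_-}f=f^0$ and $C^-_{k_+}Mf=0$. That is, $f-f^0\in\mH^-_{k_-}$ and $Mf\in\mH^+_{k_+}$.
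\end{proof}

\section{The regularized integral}\label{sec:reg}

This section proves Theorem~\ref{thm:reg}. The dual problem behind \eqref{eq:ansatz} is lossless when $k_\pm$ are real, and it may then be close to resonance. In \eqref{eq:reg} each physical medium is instead paired with the strongly absorbing medium of wavenumber $i\kappa$. Here $\lesssim$ allows constants that depend only on $\Gamma$, $|\hat k|$ and $|\eps|$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}{\rm(a)}]
By \eqref{eq:key} and \eqref{eq:intertwine}, $d_{k_+}\tilde A=\tilde Ld_{i\kappa}$ with
\[
 \tilde L=\diag\begin{bmatrix}a(\Lambda^+)^2+(\Lambda^-)^2&\sigma z^{-1}\big(a'(\Lambda^+)^2+(\Lambda^-)^2\big)\end{bmatrix}.
\]
For $\re c\ge0$ and $0\le t\le1$ we have $|ct^2+(1-t)^2|\ge\min(1,|c|)/4$. So \eqref{eq:Lambda} gives $\|\tilde L^{-1}\|\lesssim1$. By Lemma~\ref{lem:defect} we may restrict to $\mH_{i\kappa}$, which contains all solutions of \eqref{eq:reg}. There $\tilde A$ is $T$ composed with the direct sum of the two maps
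\[
 \pm C^\pm_{k_\pm}N^\pm:\mH^\pm_{i\kappa}\to\mH^\pm_{k_\pm}.
\]
By \eqref{eq:norm}, the numbers $\hat ku$ and $\sigma u$ have non-negative real parts. Apply Proposition~\ref{prop:matched} with $(k,n)=(k_+,1/(\hat ku))$ and with $(k,n)=(i\kappa,\sigma u)$, and multiply the second splitting by $Q$. This gives
\[
 \mH_{k_\pm}=N^\pm\mH^\pm_{i\kappa}\oplus\mH^\mp_{k_\pm},
\]
so both maps are bijective.
\end{proof}

The estimates rest on the sign of the flux.

\begin{lem}\label{lem:energy}
Let $h\in\mH_{i\kappa}$ and $G=\mC_{i\kappa}h$, and fix one of the two signs. Suppose that $w\in\mH$ satisfies $N^\pm\gamma^\pm G-w\in\mH^\mp_{k_\pm}$. Let $W,\mD W\in L_2(\Omega^\pm)$, where $W$ has the same tangential traces as $w$. Then, with norms in $L_2(\Omega^\pm)$,
\[
 \|G\|\le2\|W\|+\kappa^{-1}\|\mD W\| .
\]
\end{lem}

\begin{proof}
The field $G$ decays exponentially, and $\mD G=-\kappa G$ off $\Gamma$. In $\Omega^+$ let $U=G-W/a$. Its tangential traces are those of $(N^+\gamma^+G-w)/a\in\mH^-_{k_+}$. In $\Omega^-$ let $U=G-QW$. Its tangential traces are those of $Q(N^-\gamma^-G-w)\in\mH^+_{\sigma k_-}$. In both cases $\pm[\gamma^\pm U]\ge0$, by Proposition~\ref{prop:flux} and \eqref{eq:norm}. Hence \eqref{eq:green} gives
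\[
 \kappa\|U\|^2\le\re\int_{\Omega^\pm}(\mD+\kappa)U\cdot\overline U\le(\|\mD W\|+\kappa\|W\|)\|U\| .
\]
Since $\|G\|\le\|U\|+\|W\|$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}{\rm(b)}]
The fields have traces $f^\pm=C^\pm_{k_\pm}N^\pm\gamma^\pm G$, so Lemma~\ref{lem:energy} applies with $w=f^\pm$. In $\Omega^+$ take $W=F^+$, for which $|\mD W|=|\hat k|\kappa|F^+|$. In $\Omega^-$ take $W=\eta F^-$ with $\eta=\max(0,1-\kappa\dist(x,\Gamma))$. Then $W$ vanishes outside $\Omega^-_\kappa$, and $|\mD W|\le2\kappa|F^-|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}{\rm(c)}]
Let $g=\tilde Ah$. By \eqref{eq:intertwine}, the matrices $M$ and $N^\pm$ are uniformly bounded between the corresponding weighted norms. In particular $\|T\|\lesssim1$, so $\|T^{-1}\|\gtrsim1$.

(i) Let $\kappa\le1$. Then all the norms $\|\cdot\|_k$ involved are uniformly equivalent to the norm of $\mH$, and $\|\tilde A\|\lesssim1$. Take $h_1$ from \eqref{eq:lift}, with $L=\tilde L$, $k=i\kappa$ and $n=\hat ku$. Then $h_0=h-h_1$ lies in $\mH_{i\kappa}$, and its fields $F^\pm$ satisfy $T(f^+,f^-)=g-\tilde Ah_1$. Thus $\|f^\pm\|\lesssim\|T^{-1}\|\|g\|$.

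Fix $R$ with $|x|<R/2$ on $\Omega^+$. On $|x|<R$ the $L_2$ norms of $F^\pm$ are $\lesssim\|f^\pm\|$. For $R\le|x|\le R+1/\kappa$ the Stratton--Chu formula gives
\[
 |F^-(x)|\lesssim(|x|^{-2}+\kappa|x|^{-1})\|f^-\|,
\]
and so $\|F^-\|_{L_2(\Omega^-_\kappa)}\lesssim\|f^-\|$. With $G=\mC_{i\kappa}h_0$, the trace theorem and part (b) yield
\[
 \|h_0\|=\|\gamma^+G-\gamma^-G\|\lesssim\|G\|_{L_2(\R^3)}\lesssim\|T^{-1}\|\|g\| .
\]
Since $\|h_1\|\lesssim\|g\|$, this proves the estimate.

(ii) Let $\kappa\ge1$, and let $k$ be any of $i\kappa,k_+,k_-$. Suppose that $y\in\mH$ has only normal components. Then $\|y\|_k\approx\|y\|_{H^{-1/2}}$, and $\mC_ky=\nabla\mS_0y$ does not depend on $k$. This field is curl free, with $L_2(\R^3)$ norm $\lesssim\|y\|_{H^{-1/2}}$. Therefore
\begin{equation}\label{eq:normal}
 \gamma^\pm\mC_ky=y^\pm+t,\qquad \|y^\pm\|_k+\|t\|_k\lesssim\|y\|_{H^{-1/2}},
\end{equation}
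where $y^\pm$ are normal, and $t$ is tangential with $d_kt=0$.

Write $h=h_0+y$, where $h_0\in\mH_{i\kappa}$ and $y$ is normal. Since $d_{i\kappa}y=\tilde L^{-1}d_{k_+}g$, we have $\|y\|_{H^{-1/2}}\lesssim\|g\|_{k_+}$. With $G=\mC_{i\kappa}h_0$ and \eqref{eq:normal},
\begin{gather*}
 g=T(f^+,f^-)+r,\qquad f^\pm=C^\pm_{k_\pm}N^\pm(\gamma^\pm G+t)\in\mH^\pm_{k_\pm},\\
 r=C^+_{k_+}N^+y^+-MC^-_{k_-}N^-y^- .
\end{gather*}
Applying \eqref{eq:normal} to $N^\pm y^\pm$ gives $\|r\|_{k_+}\lesssim\|g\|_{k_+}$. Hence $\|f^\pm\|_{k_\pm}\lesssim\|T^{-1}\|\|g\|_{k_+}$. Lemma~\ref{lem:energy} applies with $w=f^\pm-N^\pm t$. Taking the infimum over $W$, we obtain
\[
 \|G\|_{L_2(\R^3)}\lesssim|f^+|_*+|f^-|_*+|t|_*\lesssim\|T^{-1}\|\|g\|_{k_+}.
\]

It remains to bound $h_0=\gamma^+G-\gamma^-G$. Pullbacks under local bi-Lipschitz reflections in $\Gamma$, together with a partition of unity, extend any $W$ from $\Omega^\pm$ to a field $\tilde W$ on $\R^3$ with
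\[
 \|\tilde W\|\lesssim\|W\|,\qquad\|\mD\tilde W\|\lesssim\|\mD W\|+\|W\| .
\]
Since $\kappa\ge1$ and $\mD G=-\kappa G$, this gives $|\gamma^\pm G|_*\lesssim\|G\|$. The normal traces of $G$ are $\lesssim\|G\|$ in $H^{-1/2}$, because $G$ is divergence free off $\Gamma$. Thus $\|h_0\|_{i\kappa}\lesssim\|G\|$, which completes the proof.
\end{proof}

\section{Smooth interfaces}\label{sec:smooth}

On smooth interfaces, the Dirac equation of \cite{HR} differs from the identity by an operator that is nilpotent modulo compact operators. We show here that our equations can be brought to the form identity plus compact, without creating false spectrum on any interface.

The static operator $C_0$ acts separately, and in the same way, on $(e_\nu,e_T)$ and on $(b_\nu,b_T)$. Its off-diagonal blocks are
\[
 Xe_T=-2\nu\cdot\curl\mS_0(\nu\times e_T),\qquad Ye_\nu=2\nabla_\Gamma\mS_0e_\nu .
\]
We call the operators $\left[\begin{smallmatrix}I&cX\\0&I\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}I&0\\cY&I\end{smallmatrix}\right]$, $c\in\C$, \emph{elementary}. They are invertible in the energy trace norm on every Lipschitz interface.

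\begin{prop}\label{prop:smooth}
Assume \eqref{eq:norm} and $\eps,\hat\mu\ne-1$, and let $A_*$ be one of $A,A',\tilde A$. There is a preconditioner $R$ such that $RA_*-I$ is compact on $L_2(\Gamma)^6$ whenever $\Gamma$ is smooth. On each of the two pairs, $R$ is the product of an invertible constant diagonal matrix and at most four elementary operators, with coefficients independent of $\Gamma$ and $|k_-|$.
\end{prop}

\begin{proof}
We compute modulo compact operators on $L_2$. The difference $C_k-C_0$ and the diagonal blocks of $C_0$ are weakly singular, so we may treat one pair at a time. Since $C_0^2=I$ on $\mH_0$, which contains all normal densities, $XY=I-4(K^*)^2\equiv I$. It follows that
\[
 (m,\eta)\mapsto\begin{bmatrix}m_{11}I&m_{12}X\\m_{21}Y&m_{22}YX+\eta(I-YX)\end{bmatrix}
\]
is a homomorphism from $\C^{2\times2}\oplus\C$, modulo compact operators. A constant matrix $\diag[c_\nu\;c_T]$ is the image of $(\diag[c_\nu\;c_T],c_T)$. The operator $C_k^\pm$ is the image of $(\pi^\pm,\frac12)$, where $\pi^\pm=\frac12\left[\begin{smallmatrix}1&\pm1\\\pm1&1\end{smallmatrix}\right]$. So $A_*$ is the image of some $(m,\eta)$.

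Let $M,M',N^\pm$ now denote the relevant $2\times2$ blocks. Direct computation gives
\[
 \det m=\tfrac14\tr M\,\tr M'\quad\text{for $A$ and $A'$},\qquad
 \det m=\tfrac18\tr M\,\tr N^+\tr N^-\quad\text{for $\tilde A$}.
\]
Here $\tr M$ is $1+1/\eps$ or $(1+\hat\mu)/\hat k$. The other traces are non-zero multiples of $1+1/n$, with $n\in\{\sigma\hat k,\hat ku,\sigma u\}$. Also $\eta$ is a non-zero multiple of $1+a$ or $1+a'$. Thus $(m,\eta)$ is invertible.

Its inverse is $(\diag[\eta/\det m\;\;1/\eta],1/\eta)\,(m_1,1)$ for some $m_1\in SL_2(\C)$. Every such $m_1$ is a product of at most four unipotent triangular matrices, and these correspond to elementary operators.
\end{proof}

\section{Sharpness of the hexagon}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp}. We first find an eigenfield for a ball filled with a mixture of the two materials, and then replace the mixture by a stack of thin discs. By Definition~\ref{defn:sets}, the hypothesis $\hat k\notin\swp(k_-,k_+)$ means that either
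\begin{itemize}
\item[(I)] $k_+$ is real and $k_-$ is imaginary, or
\item[(II)] $k_+$ is not real and $|\arg k_+-\arg k_-|>\pi/2$.
\end{itemize}
By dilation it suffices to find a domain with a null field for the given $\eps=\hat k^2$ and for some exterior wavenumber $k$ on the ray through $k_-$.

Let $B_r$ be the ball $|x|<r$, and let $\chi_1$ be the indicator function of $B_1$. We use cylindrical coordinates $(\rho,\varphi,x_3)$. Let $\mathcal A\subset H^1(B_2)^3$ be the space of azimuthal fields $v(\rho,x_3)e_\varphi$. For bounded axisymmetric $s$ on $B_2$, define
\[
 \mK_sE=k^2(\eps-1)\,\Phi_k*(sE).
\]
Convolution with $\Phi_k$ commutes with rotations and reflections, so $\mK_s$ is a compact operator on $\mathcal A$. Multiplication by $s$ stands between the compact maps $H^1\subset L_2$ and $\Phi_k*:L_2\to H^1$. Therefore
\begin{equation}\label{eq:weak}
 s_j\to s\text{ weak* in }L_\infty\quad\Longrightarrow\quad\mK_{s_j}\to\mK_s\text{ in operator norm}.
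\end{equation}
Suppose that $s$ is the indicator function of $\Omega^+\subset B_2$ and that $E=\mK_sE\ne0$. Since $sE$ is divergence free, $(E,\curl E/(ik))$ is a non-zero null vector of the operator $V$ in \eqref{eq:V}. As $T\sim V$, it then follows that $T$ is not injective. So we look for such an $s$.

\begin{lem}\label{lem:ball}
Let $k\ne0$ and $\im k\ge0$. Let $s_0$ be a constant, let $n^2=1+s_0(\eps-1)\ne0$, and put $w=nk$. Then $I-\mK_{s_0\chi_1}$ is not injective if
\begin{equation}\label{eq:mie}
 \cos w=\Big(in+\frac{1-n^2}{w}\Big)\sin w .
\end{equation}
\end{lem}

\begin{proof}
Let $\psi(x)=x^{-1}\sin x-\cos x$ and $\xi(x)=e^{ix}(1+i/x)$. These satisfy $\psi'+\psi/x=\sin x$ and $\xi'+\xi/x=ie^{ix}$, so \eqref{eq:mie} says that the Wronskian of $\psi(wr)$ and $\xi(kr)$ vanishes at $r=1$. Hence there is a non-zero $C^1$ function $U(r)$ that is a multiple of the first for $r<1$ and of the second for $r>1$. With $r=|x|$, the field $E=r^{-2}U(r)\rho\,e_\varphi$ is outgoing and solves $-(\Delta+k^2)E=k^2(\eps-1)s_0\chi_1E$. Thus $E=\mK_{s_0\chi_1}E$.
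\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In case (I), take $s_0=1$ and $n=\hat k$, which is imaginary. Then \eqref{eq:mie} is a real equation for $\cot w$, and it has real roots $w$ of either sign. A root with the sign of $k_+$ gives $k=w/n$ on the ray through $k_-$, and a ball is the required domain.

In case (II), complex conjugation of the fields replaces $k_\pm$ by $-\bar k_\pm$. So we may assume that $\arg k_+>\arg k_-+\pi/2$. With $\alpha=\arg k_-$ and $\theta=\pi-\arg\hat k$, we then have
\[
 0\le\alpha<\theta<\pi/2,\qquad \eps=|\eps|e^{-2i\theta}.
\]

(i) \emph{The mixed ball.} For $0<s\le1$, let $n=n(s)$ be the principal square root of $1+s(\eps-1)$. Then $\im n<0$, and both $|n|$ and $\re n$ lie between positive constants independent of $s$. Equation \eqref{eq:mie} holds if, for some integer $m$,
\[
 w=m\pi+\frac1{2i}\Log\frac{n+1}{n-1}+\frac1{2i}\Log\frac{w+i(n-1)}{w+i(n+1)} .
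\]
The second term is continuous in $s$ and has real part in $(0,\pi/2)$. On the half-plane $\re w\ge m$, the third term is $O(1/m)$ and its derivative is $O(1/m^2)$, uniformly in $s$. For large $m$ the right-hand side is therefore a contraction of this half-plane. Its fixed point $w(s)$ is continuous in $s$, and
\[
 \re w=m\pi+O(1),\qquad \im w=-\tfrac12\log\Big|\frac{n+1}{n-1}\Big|+O(1/m).
\]
The logarithm has a positive lower bound. So we can fix $m$ so large that $\im w(s)<0$ for all $s$ and $\arg w(1)>\alpha-\theta$.

Then $\arg(w/n)>\alpha$ at $s=1$, while $\arg(w/n)\to-\pi/2$ as $s\to0$. Hence $\arg(w/n)=\alpha$ for some $s_0\in(0,1)$. Fix this $s_0$ and $k=w/n$, and write $\mK=\mK_{s_0\chi_1}$. By Lemma~\ref{lem:ball}, $I-\mK$ is not injective. Note also that $w^2\notin\R$.

(ii) \emph{Stability.} Let $E_j=v_je_\varphi$, $1\le j\le p$, be a basis for the null space of $I-\mK$. Since $E_j=\mK E_j$, these fields are linearly independent on $B_1$, where they solve $\Delta E_j+w^2E_j=0$. We may choose the basis, and points $x^1,\dots,x^p\in B_1$ off the axis, so that $v_j(x^i)=\delta_{ij}$. There is a further such point $x^0$ with $v_p(x^0)^2\notin\R$. Otherwise $v_p$ would be real near $x^p$, which would force $w^2\in\R$.

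Consider the bilinear pairings $\ell_i(E)=s_0\int_{B_1}E_i\cdot E$. By the symmetry of $\Phi_k$ they annihilate the range of $I-\mK$. They are linearly independent and the index is zero, so they characterize this range. Taking a Schur complement, we obtain a continuous $p\times p$ matrix function $\mathcal M(\mK')$, defined for operators $\mK'$ near $\mK$, such that $I-\mK'$ is injective if and only if $\det\mathcal M(\mK')\ne0$, and
\[
 \mathcal M(\mK')_{ij}=\ell_i\big((\mK'-\mK)E_j\big)+O(\|\mK'-\mK\|^2).
\]
For $\tau$ supported in $B_1$, the symmetry of $\Phi_k$ gives $\ell_i(\mK_\tau E_j)=\int\tau v_iv_j$.

Let $\delta_i$ be the unit mass spread evenly on the circle about the axis through $x^i$. For $t\in\R^2$, put $\tau_t=\delta_1+\dots+\delta_{p-1}+t_1\delta_p+t_2\delta_0$. Then
\[
 \det\Big[\int\tau_tv_iv_j\Big]=t_1+t_2v_p(x^0)^2+O(|t|^2),
\]
which has winding number $\pm1$ along a small circle $|t|=t_*$. This remains true when the $\delta_i$ are replaced by sufficiently concentrated smooth axisymmetric bump functions, compactly supported in $B_1$ and away from the axis. Having done so, put $s_t=s_0+\beta\tau_t$, with $\beta>0$ small. Then $0<s_t<1$ for $|t|\le t_*$, and
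\[
 \det\mathcal M(\mK_{s_t\chi_1})=\beta^p\Big(\det\Big[\int\tau_tv_iv_j\Big]+O(\beta)\Big)
\]
also has winding number $\pm1$ along $|t|=t_*$.

(iii) \emph{The domain.} For a large integer $J$, let $\Omega_{t,J}$ be the union of the rod $\{\rho<1/J,\ |x_3|<1-1/J\}$ and the discs
\[
 \Big\{\rho<\sqrt{1-j^2/J^2},\quad |x_3-j/J|<\frac{s_t(\rho,j/J)}{2J}\Big\},\qquad|j|<J .
\]
The discs have disjoint closures, and the rod joins them. All edges lie where $s_t=s_0$, so they can be rounded independently of $t$, with a change of volume that tends to $0$ as $J\to\infty$. The boundary is then a smooth surface of revolution, diffeomorphic to a sphere.

The indicator function $\chi_{t,J}$ of this domain is weak* continuous in $t$. As $J\to\infty$ it converges weak* to $s_t\chi_1$, uniformly in $|t|\le t_*$. By \eqref{eq:weak}, for large $J$ the function $t\mapsto\det\mathcal M(\mK_{\chi_{t,J}})$ is defined and continuous on the disc $|t|\le t_*$, with winding number $\pm1$ along its boundary. It therefore has a zero $t$, and $\Omega_{t,J}$ is the required domain.
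\end{proof}

\end{document}
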